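\documentclass[letterpaper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label=\textup{(\alph*)},itemsep=0.25em}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lipz}{\operatorname{Lip}_0}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
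\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{The numerical index of Lipschitz and Lipschitz-free spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Numerical index, Lipschitz-free spaces, length spaces, bipartite graphs, alternative Daugavet property, unique predual}
\subjclass[2020]{Primary 46B04; Secondary 47A12, 46B20, 51F30}

\begin{abstract}
We prove that, for every metric space $M$, the real space of Lipschitz functions on $M$ and its Lipschitz-free predual satisfy
\[
\tfrac12\le n(\Lipz(M))\le n(\F(M))\le1 .
\]
This bound was known for three-point spaces and for unweighted graphs. We then characterize the complete metric spaces with $n(\F(M))=1$: any two points must be joined by almost geodesic chains made of arbitrarily short steps and of edges of bipartite blocks. In particular, $n(\F(M))=1$ for every length space. Finally, every pair of values allowed by the inequalities above occurs for a compact space. There is even a compact geodesic space with $n(\F(M))=1$ and $n(\Lipz(M))=\frac12$ for which $\F(M)$ is the only predual of $\Lipz(M)$. This gives negative answers to two questions of Kadets, Mart\'in and Pay\'a.
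\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

All Banach spaces in this paper are real. The numerical radius of a bounded operator $T$ on a Banach space $X$ and the numerical index of $X$ are
\[
\nu(T)=\sup\{|x^*(Tx)|:\|x\|=\|x^*\|=x^*(x)=1\},\qquad n(X)=\inf_{\|T\|=1}\nu(T).
\]
Every number in $[0,1]$ is the index of some real space, and $n(X^*)\le n(X)$ \cite{DMPW}. The latter inequality can be strict \cite{BKMW}.

Let $M$ be a metric space with a base point $0$ and at least one other point. The real Lipschitz functions vanishing at $0$, normed by the Lipschitz constant $\|\cdot\|_L$, form the space $\Lipz(M)$. The evaluations $\delta_x$ generate its canonical predual, the Lipschitz-free space $\F(M)$. The elements $m_{x,y}=(\delta_x-\delta_y)/d(x,y)$ are called molecules. We refer to \cite{Weaver} for these spaces.

Computing the numerical index of spaces of Lipschitz functions is part of Problem~6 in the 2006 survey of Kadets, Mart\'in and Pay\'a \cite{KMP}. Apart from the cases in which $\F(M)$ is an $L_1$-space, we know of two results. Cobollo, Guirao and Montesinos \cite{CGM} computed $n(\F(M))$ for three-point spaces and found that its values fill $[\frac12,1]$. Choi, Han and Jung \cite[Section~4]{CHJ} treated connected unweighted graphs. They proved that both indices are at least $\frac12$, that each equals $1$ exactly when the graph is bipartite, and they computed the indices of cycles.

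The first result uses plane geometry. The second uses two features of graphs: the edges give uniformly strongly exposed molecules, and $1$-Lipschitz functions can be rounded to integer values. Both features can fail in a finite metric space, and to our knowledge no positive lower bound was available for that class. At the opposite end, $\F(M)$ has the Daugavet property when $M$ is a length space \cite{GLPRZ}, but that property alone says nothing about the index.

Three questions arise. Does the bound $\frac12$ hold for all metric spaces? What replaces bipartiteness outside the class of graphs? Do $\F(M)$ and $\Lipz(M)$ always have the same index? We answer all three.

\subsection{Chains and bipartite blocks}

A \emph{chain} from $p$ to $q$ is a finite sequence $\gamma=(x_0,\dots,x_k)$ in $M$ with $x_0=p$ and $x_k=q$. Its \emph{steps} are the pairs $(x_{i-1},x_i)$. For $g\colon M\to\R$ we put
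\begin{gather*}
d_i=d(x_{i-1},x_i),\qquad \Delta_ig=g(x_i)-g(x_{i-1}),\\
\ell(\gamma)=\sum_id_i,\qquad V_\gamma(g)=\sum_i|\Delta_ig|.
\end{gather*}
If $g$ is $1$-Lipschitz, then $V_\gamma(g)\le\ell(\gamma)$. The chains for which equality holds are those used in \cite[Section~3]{CHJ} to describe the numerical index with respect to $g$.

\begin{definition}
A set $N\subseteq M$ is a \emph{bipartite block} if the following hold.
\begin{enumerate}
\item $N$ is the vertex set of a connected bipartite graph with at least one edge, and $d$ restricted to $N$ is a constant multiple of the graph distance.
\item There is a map $r\colon M\to N$ fixing each point of $N$ such that
\[
d(x,y)=d(x,r(x))+d(r(x),r(y))+d(r(y),y)\quad\text{whenever }r(x)\ne r(y).
\]
\end{enumerate}
\end{definition}

In other words, $M$ is obtained by attaching a metric space at each vertex of the graph. For example, the endpoints of a gap in a closed subset of $\R$ form a bipartite block.

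\subsection{Main results}

The first result requires no assumption on the metric space.

\begin{maintheorem}\label{thm:A}
For every pointed metric space $M$,
\[
\frac12\le n(\Lipz(M))\le n(\F(M))\le 1.
\]
\end{maintheorem}

The constant is attained by the equilateral triangle \cite{CGM}. The proof uses neither extreme points nor weak$^*$ continuity. Instead of rounding the values of a function, we use the fact that a chain crosses each level set of the function an integer number of times.

Recall that $X$ has the \emph{alternative Daugavet property} if $\max_\pm\|\id\pm T\|=1+\|T\|$ for every rank-one operator $T$. In general this is strictly weaker than $n(X)=1$ \cite{MO}. For free spaces the two conditions agree and have a metric description. Since $\F(M)$ does not change under completion, the next theorem covers all metric spaces.

\begin{maintheorem}\label{thm:B}
For a complete pointed metric space $M$, the following are equivalent.
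\begin{enumerate}
\item $n(\F(M))=1$.
\item $\F(M)$ has the alternative Daugavet property.
\item For all $p,q\in M$ and $\eps>0$ there is a chain from $p$ to $q$, of length less than $d(p,q)+\eps$, in which every step of length at least $\eps$ is an edge of a bipartite block.
\end{enumerate}
\end{maintheorem}

Bipartite graphs satisfy (c) with no short steps, and length spaces satisfy it with no long steps. Thus the Daugavet property of a free space forces index one. For a complete connected space, $n(\F(M))=1$ holds exactly when $M$ is a length space (Corollary~\ref{cor:B}).

In the cases computed in \cite{CGM,CHJ} the two indices coincide. In general, Theorem~\ref{thm:A} is the only relation between them.

\begin{maintheorem}\label{thm:C}
\begin{enumerate}
\item Whenever $\frac12\le s\le t\le1$, there is a compact metric space $M$ with $n(\Lipz(M))=s$ and $n(\F(M))=t$.
\item If $t=1$, then $M$ can be chosen compact and geodesic, and such that $\F(M)$ is the only isometric predual of $\Lipz(M)$.
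\item If $M$ is a convex subset of a normed space, then $n(\Lipz(M))=n(\F(M))=1$.
\end{enumerate}
\end{maintheorem}

Kadets, Mart\'in and Pay\'a asked whether every dual space has a predual with the same numerical index, and whether a dual space with a unique predual has the same index as that predual \cite[Problems~8 and~10]{KMP}. Part (b) answers both questions in the negative. We know of no earlier counterexample.

We do not treat complex scalars, and we do not characterize the spaces with $n(\Lipz(M))=1$. Part (b) shows that such a characterization must differ from Theorem~\ref{thm:B}.

\section{Chains and the numerical radius}

We write $\B$ for the set of all $1$-Lipschitz functions $M\to\R$. Functionals and operators on $\Lipz(M)$ act on any Lipschitz function $g$ through $g-g(0)$.

\subsection{A chain estimate}

We use the classical formula (see \cite[\S9]{BD})
\begin{equation}\label{eq:lumer}
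\nu(T)=\inf_{K>0}\Bigl(\max_\pm\|K\id\pm T\|-K\Bigr).
\end{equation}
It gives $\nu(T^*)=\nu(T)$, and it shows that index one implies the alternative Daugavet property.

\begin{lemma}\label{lem:chain}
Let $S$ be an operator on $\Lipz(M)$ and let $\alpha>\nu(S)$. There is $K>0$ such that, for all $p,q\in M$, the functional $\mu=S^*(\delta_q-\delta_p)$ satisfies
\begin{equation}\label{eq:H}
|\mu(g)|\le\alpha\,\ell(\gamma)+K\bigl(\ell(\gamma)-V_\gamma(g)\bigr)
\end{equation}
for every $g\in\B$ and every chain $\gamma$ from $p$ to $q$.
\end{lemma}

\begin{proof}
Choose $K$ with $\|K\id\pm S\|\le K+\alpha$. Then $K|\Delta_ig|+|\Delta_i(Sg)|\le(K+\alpha)d_i$ for each step. Sum over $i$.
\end{proof}

\subsection{Folding and exchange}

For $\varphi\in L_\infty(\R)$ put $P_\varphi(\tau)=\int_0^\tau\varphi$. If $0\le\varphi\le1$ and $g_0,g_1\in\B$, define
\[
[g_0,g_1]_\varphi=g_0+P_\varphi\circ(g_1-g_0).
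\]
The increment of this function between two points is a convex combination of the increments of $g_0$ and $g_1$. Hence
\begin{equation}\label{eq:fold}
[g_0,g_1]_\varphi\in\B,\qquad[g_0,g_1]_\varphi+[g_0,g_1]_{1-\varphi}=g_0+g_1.
\end{equation}

Given a function $s$, a chain $\gamma$ and a set $I\subseteq\{1,\dots,k\}$, consider the signed number of crossings of the level $\tau$,
\[
N_I^s(\tau)=\sum_{i\in I}\bigl(\one_{\{\tau<s(x_i)\}}-\one_{\{\tau<s(x_{i-1})\}}\bigr).
\]
This function is integer-valued and compactly supported, and
\begin{equation}\label{eq:cross}
\sum_{i\in I}\Delta_i(P_\varphi\circ s)=\int\varphi N_I^s,\qquad N_I^s+N_{I^c}^s\le1 .
\end{equation}

The next lemma replaces two functions, each steep on part of a chain, by one function that is steep on the whole chain. It is in the spirit of the exchange properties of discrete convex analysis \cite{Murota}.

\begin{lemma}\label{lem:exchange}
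Let $g,g'\in\B$, let $\gamma$ be a chain, and let $I$ be a set of indices of its steps. There is $h\in\B$ such that $g-g'-h\in\B$ and
\[
V_\gamma(h)\ge\sum_{i\in I}\Delta_ig+\sum_{i\notin I}\Delta_ig'.
\]
\end{lemma}

\begin{proof}
Let $s=g+g'$, let $\varphi$ be the indicator of $\{N_I^s\ge1\}$, and put $h=[-g',g]_\varphi$. By \eqref{eq:fold}, both $h$ and $g-g'-h$ belong to $\B$. Where $\varphi=0$ we have $N_I^s\le0$, and where $\varphi=1$ we have $N_{I^c}^s\le0$. Therefore
\begin{align*}
\sum_{i\in I}\Delta_ih&=\sum_{i\in I}\Delta_ig-\int(1-\varphi)N_I^s\ge\sum_{i\in I}\Delta_ig,\\
-\sum_{i\notin I}\Delta_ih&=\sum_{i\notin I}\Delta_ig'-\int\varphi N_{I^c}^s\ge\sum_{i\notin I}\Delta_ig'.
\end{align*}
Add the two inequalities.
\end{proof}

\subsection{Zigzags}

Along an almost geodesic chain with short steps, a uniformly small perturbation makes any function steep.

\begin{lemma}\label{lem:zigzag}
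Let $\gamma=(x_0,\dots,x_k)$ satisfy $\ell(\gamma)\le d(x_0,x_k)+\eps$, where $\eps\ge0$. Let $\delta>0$, $0\le\eta<1$ and $\|f\|_L\le1-\eta$. There is $g\in\B$ such that
\[
f-2\delta\le g\le f,\qquad V_\gamma(g)\ge\sum_{i:\,d_i\le\delta}d_i-k\eps,
\]
and $g(x)=f(x)$ whenever $\eta\min_jd(x,x_j)\ge2\delta$.
\end{lemma}

\begin{proof}
Put $y_0=f(x_0)-\delta$. If $d_i>\delta$, let $y_i=y_{i-1}+\Delta_if$. If $d_i\le\delta$, let $y_i=y_{i-1}\pm d_i$, moving in the direction of $f(x_i)-\delta$. By induction, $|y_i-f(x_i)+\delta|\le\delta$ for all $i$. Define
\[
g(x)=\min\Bigl\{f(x),\ \min_j\bigl(y_j+d(x,x_j)\bigr)\Bigr\}.
\]
We have $y_j+d(x,x_j)\ge f(x)-2\delta+\eta d(x,x_j)$, which gives the first and last assertions. Also $|y_i-y_j|\le d(x_i,x_j)+\eps$, because $\gamma$ is within $\eps$ of being geodesic. Hence $y_i-\eps\le g(x_i)\le y_i$, and so $|\Delta_ig|\ge d_i-\eps$ whenever $d_i\le\delta$.
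\end{proof}

\section{The universal lower bound}

In this section we show that \eqref{eq:H}, for a single pair $p\ne q$, bounds the norm of $\mu$. After rescaling the metric and dividing \eqref{eq:H} by $\|\mu\|$, we may assume that
\[
d(p,q)=1,\qquad\|\mu\|=1 .
\]
We write $m=\delta_q-\delta_p$.

\subsection{A rounding lemma}

In the following statement and its proof, the constants in $O(\eps)$ depend only on $t$ and $K$.

\begin{lemma}\label{lem:round}
Let $t>0$, $K\ge1/t$ and $\eps>0$. Suppose that $f,u\in\B$ satisfy
\[
\mu(f)\ge1-\eps,\qquad(m+t\mu)(u)\ge\|m+t\mu\|-\eps.
\]
Then there is $\tilde u\in\B$ with the following properties.
\begin{enumerate}
\item For every chain and every set $I$ of indices of its steps, there is $g\in\B$ with
\[
\mu(g)+K\sum_{i\in I}\Delta_ig\ge1+K\sum_{i\in I}\Delta_i\tilde u-O(\eps).
\]
\item For every $\beta\in[0,1]$,
\[
K(m+t\mu)(u-\tilde u)\le(1-2t\beta)\bigl(1-\mu(u)\bigr)+t\beta^2m(u-f)+O(\eps).
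\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s=u-f$ and $J=[s(p),s(q)]$, which is empty if $s(q)<s(p)$. Define $\Lambda\in L_\infty(\R)^*$ by $\Lambda(\varphi)=-\mu(P_\varphi\circ s)$. If $0\le\varphi\le1$, then $f+P_\varphi\circ s$ and $u-P_\varphi\circ s$ belong to $\B$ by \eqref{eq:fold}. Applying $\mu$ to the first function and $m+t\mu$ to the second, we get
\begin{equation}\label{eq:Lambda}
\Lambda(\varphi)\ge-\eps,\qquad t\Lambda(\varphi)\le m(P_\varphi\circ s)+\eps\le\int_J\varphi+\eps.
\end{equation}

Put $\Lambda_0(\varphi)=t^{-1}\int_J\varphi$. In the Banach lattice $L_\infty(\R)^*$, \eqref{eq:Lambda} gives $\|\Lambda^-\|\le\eps$ and $\|(\Lambda-\Lambda_0)^+\|\le\eps/t$. Thus $\Lambda$ is within $\eps+\eps/t$ of $\Lambda^+\wedge\Lambda_0$. The latter functional lies between $0$ and $\Lambda_0$, so it has a density $\rho$. We conclude that
\begin{equation}\label{eq:rho}
0\le\rho\le t^{-1}\one_J,\qquad\Bigl|\Lambda(\varphi)-\int\rho\varphi\Bigr|\le O(\eps)\|\varphi\|_\infty\quad(\varphi\in L_\infty(\R)).
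\end{equation}
Taking $\varphi=1$ in \eqref{eq:rho} and \eqref{eq:Lambda} gives
\begin{equation}\label{eq:mass}
\int\rho=1-\mu(u)+O(\eps),\qquad|J|=\max\{0,m(s)\}\le m(s)+O(\eps).
\end{equation}
Since $\rho\le K$, we may define
\[
\tilde u=[f,u]_{1-\rho/K}=u-K^{-1}P_\rho\circ s\in\B .
\]

(a) Let $\varphi$ be the indicator of $\{N_I^s\ge1\}$, and let $g=[f,u]_\varphi$. Then
\[
\mu(g)=\mu(f)-\Lambda(\varphi)\ge1-\int\rho\varphi-O(\eps).
\]
On the other hand, \eqref{eq:cross} gives
\[
K\sum_{i\in I}\Delta_i(g-\tilde u)=\int(K\varphi-K+\rho)N_I^s\ge\int\rho\varphi .
\]
Indeed, the integrand is $\rho N_I^s\ge\rho$ where $N_I^s\ge1$, and it is $(\rho-K)N_I^s\ge0$ elsewhere. Adding the two estimates proves (a).

(b) By \eqref{eq:rho},
\[
K(m+t\mu)(u-\tilde u)=\int\rho-t\Lambda(\rho)\le\int\rho-t\int\rho^2+O(\eps).
\]
Now use $\rho^2\ge2\beta\rho-\beta^2\one_J$ and \eqref{eq:mass}.
\end{proof}

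\subsection{The norm estimate}

\begin{theorem}\label{thm:key}
Let $p\ne q$, $\mu\in\Lipz(M)^*$ and $\alpha,K>0$. If \eqref{eq:H} holds for every $g\in\B$ and every chain from $p$ to $q$, then $\|\mu\|\le2\alpha\,d(p,q)$.
\end{theorem}

\begin{proof}
With the normalization above, we must show that $\alpha\ge\frac12$.

\emph{Step 1.} Let $C\subseteq[-2,2]^2$ be the closure of
\[
\bigl\{\bigl(m(u+v),\,\mu(u-v)\bigr):u,v\in\B\bigr\}.
\]
This set is convex, is symmetric about the first axis, and contains $(2,0)$ and $(0,\pm2)$. Hence
\[
D:=\max\{x:(x,1)\in C\}\in[1,2].
\]
The line $y=1$ meets the interior of $C$, so $C$ has a supporting half-plane at $(D,1)$ of the form $x+ty\le D+t$. Since $(D,-1)\in C$, we have $t\ge0$. Taking the supremum of $x+ty$ over $C$ gives
\begin{equation}\label{eq:Dt}
\|m+t\mu\|+\|m-t\mu\|=D+t.
\end{equation}
Given $\eps>0$, we can therefore choose $f,u,v\in\B$ with $\mu(f)\ge1-\eps$ and
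\begin{gather*}
|m(u+v)-D|\le\eps,\qquad|\mu(u-v)-1|\le\eps,\\
(m+t\mu)(u)\ge\|m+t\mu\|-\eps,\qquad(m-t\mu)(v)\ge\|m-t\mu\|-\eps .
\end{gather*}

If $t=0$, then $m(u),m(v)\ge1-\eps$. Applying \eqref{eq:H} to the chain $(p,q)$ gives $1-\eps\le|\mu(u)|+|\mu(v)|\le2(\alpha+K\eps)$, and we are done. Assume from now on that $t>0$. Since \eqref{eq:H} persists when $K$ increases, we may also assume that $K\ge1/t$. Note that $D$, $t$ and $K$ do not depend on $\eps$.

\emph{Step 2.} Apply Lemma~\ref{lem:round} to $(\mu,f,u)$ and to $(-\mu,-f,v)$, obtaining $\tilde u$ and $\tilde v$. Adding the two instances of part (b) with $\beta=1/D$, we get
\begin{equation}\label{eq:loss}
K(m+t\mu)(u-\tilde u)+K(m-t\mu)(v-\tilde v)\le1-\frac tD+O(\eps).
\end{equation}
For a chain $\gamma$, put
\[
W(\gamma)=\sum_i\Bigl((\alpha+K)d_i-K\max\{\Delta_i\tilde u,\Delta_i\tilde v\}\Bigr).
\]
We claim that $W(\gamma)\ge1-O(\eps)$ for every chain from $p$ to $q$. Let $I=\{i:\Delta_i\tilde u\ge\Delta_i\tilde v\}$. Part (a) of Lemma~\ref{lem:round} provides $g,g'\in\B$ with
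\[
\mu(g)-\mu(g')+K\sum_{i\in I}\Delta_ig+K\sum_{i\notin I}\Delta_ig'\ge2+K\sum_i\max\{\Delta_i\tilde u,\Delta_i\tilde v\}-O(\eps).
\]
Let $h$ be given by Lemma~\ref{lem:exchange}. Since $g-g'-h\in\B$, we have $\mu(h)\ge\mu(g)-\mu(g')-1$. Together with \eqref{eq:H}, this yields
\[
(\alpha+K)\ell(\gamma)\ge\mu(h)+KV_\gamma(h)\ge1+K\sum_i\max\{\Delta_i\tilde u,\Delta_i\tilde v\}-O(\eps),
\]
which is the claim.

\emph{Step 3.} Let $\kappa(x)$ be the infimum of $W(\gamma)$ over all chains from $p$ to $x$. Each summand of $W$ is nonnegative, so $\kappa$ is finite and $\kappa(p)=0$. By Step~2, $m(\kappa)\ge1-O(\eps)$. Appending one step to a chain shows that
\[
\kappa(y)\le\kappa(x)+(\alpha+K)d(x,y)-K\bigl(\tilde u(y)-\tilde u(x)\bigr).
\]
So $\kappa+K\tilde u$ is $(\alpha+K)$-Lipschitz, and the same holds for $\kappa+K\tilde v$. Using \eqref{eq:Dt} and \eqref{eq:loss}, we obtain
\begin{align*}
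(\alpha+K)(D+t)&\ge(m+t\mu)(\kappa+K\tilde u)+(m-t\mu)(\kappa+K\tilde v)\\
&\ge2m(\kappa)+K(D+t)-1+\frac tD-O(\eps)\\
&\ge K(D+t)+\frac{D+t}{D}-O(\eps).
\end{align*}
Letting $\eps\to0$ gives $\alpha\ge1/D\ge\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $S$ be an operator on $\Lipz(M)$ and let $\alpha>\nu(S)$. By Lemma~\ref{lem:chain} and Theorem~\ref{thm:key}, $\|S^*m_{q,p}\|\le2\alpha$ for all $p\ne q$. The molecules are norming, so $\|S\|\le2\nu(S)$. The middle inequality is $n(X^*)\le n(X)$.
\end{proof}

\begin{remark}
The Lipschitz numerical index $n_L$ of a real space satisfies $n_L(X)\ge n(X^*)$ \cite[Section~7]{CHJ}, and $n_L(X)=n(X)$ if $X$ is a dual space \cite{PH}. Hence $\F(M)$ and $\Lipz(M)$ also have Lipschitz numerical index at least $\frac12$.
\end{remark}

\section{Lipschitz-free spaces with numerical index one}

In this section $M$ is complete.

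\subsection{Spear pairs}

For $u\ne v$, let
\[
F_{u,v}=\{g\in B_{\Lipz(M)}:g(v)-g(u)=d(u,v)\}.
\]
We call $\{u,v\}$ a \emph{spear pair} if $B_{\Lipz(M)}=\conv(F_{u,v}\cup-F_{u,v})$. This convex hull is weak$^*$ compact, so it is equivalent to ask that $F_{u,v}\cup-F_{u,v}$ be norming for $\F(M)$. In the language of \cite{KMMP}, $m_{u,v}$ is a spear vector.

Part (a) below uses the rounding from \cite[Section~4]{CHJ}. Part (b) is a standard argument; compare \cite{LMP,MO}.

\begin{lemma}\label{lem:spear}
\begin{enumerate}
\item Every edge of a bipartite block is a spear pair.
\item If $\F(M)$ has the alternative Daugavet property and $m_{u,v}$ is a strongly exposed point of $B_{\F(M)}$, then $\{u,v\}$ is a spear pair.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Assume that the edges of the block $N$ have length $1$, and let $\chi\colon N\to\{0,1\}$ be a bipartition. For $f\in\B$, $\theta\in[0,1)$, $w\in N$ and $x\in M$, put
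\[
H_\theta(w)=2\Bigl\lfloor\frac{f(w)+\chi(w)}2+\theta\Bigr\rfloor-\chi(w),\qquad h_\theta(x)=H_\theta(r(x))+f(x)-f(r(x)).
\]
Then $H_\theta$ changes by exactly $1$ along each edge, and the definition of a block gives $h_\theta\in\B$. Moreover, $\int_0^1h_\theta(x)\,d\theta=f(x)$. Hence $\mu(f)\le\sup_\theta\mu(h_\theta)$ for every finitely supported $\mu$. So $F_{u,v}\cup-F_{u,v}$ is norming for each edge $\{u,v\}$.

(b) Let $f$ be a norm-one functional strongly exposing $m_{u,v}$, and let $\mu\in\F(M)$ have norm one. There are a sign $\theta$ and elements $\xi_j\in B_{\F(M)}$ with $f(\xi_j)\ge0$ and $\|\xi_j+\theta f(\xi_j)\mu\|\to2$. Then $f(\xi_j)\to1$, so $\xi_j\to m_{u,v}$ and $\|m_{u,v}+\theta\mu\|=2$. A functional norming this sum lies in $\pm F_{u,v}$ and takes the value $\pm1$ at $\mu$.
\end{proof}

For a spear pair $\{u,v\}$, we say that $y$ is \emph{on the side of $v$} if $d(y,u)=d(y,v)+d(u,v)$.

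\begin{lemma}\label{lem:sides}
Let $\{u,v\}$ be a spear pair.
\begin{enumerate}
\item Every point is on the side of $u$ or on the side of $v$. Points on different sides are at distance at least $d(u,v)$.
\item If $d(z,u)<d(u,v)$ and $y$ is on the side of $v$, then $d(z,y)=d(z,u)+d(u,y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $d(u,v)=1$. Let $f\in\B$ satisfy $f(u)=f(v)$. Up to a constant, $f=\frac12(g_1-g_2)$ with $g_1,g_2\in F_{u,v}$. Along any chain $\gamma$ from $u$ to $v$ we have $2|\Delta_if|\le(d_i-\Delta_ig_1)+(d_i-\Delta_ig_2)$, and hence
\begin{equation}\label{eq:spear}
V_\gamma(f)\le\ell(\gamma)-1.
\end{equation}

(a) Apply \eqref{eq:spear} to $f=d(\cdot,\{u,v\})$ and $\gamma=(u,z,v)$. This gives $|d(z,u)-d(z,v)|\ge1$, which is the first assertion. The $1$-Lipschitz function $\frac12(d(\cdot,u)-d(\cdot,v))$ equals $-\frac12$ on one side and $\frac12$ on the other, which gives the second.

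(b) The point $z$ is on the side of $u$. Put $a=d(z,u)$, $b=d(y,v)$ and $c=d(z,y)$, and let
\[
f=\max\{-d(\cdot,\{u,v\}),\ a-d(\cdot,z)\}.
\]
Then $f(u)=f(v)=0$ and $f(z)-f(y)=\min\{a+b,c\}$. For the chain $(u,z,y,v)$, \eqref{eq:spear} gives $2\min\{a+b,c\}\le a+b+c-1$, that is, $|c-a-b|\ge1$. But $c\ge d(u,y)-a=b+1-a$, so $c-a-b\ge1-2a>-1$. Hence $c\ge a+b+1=d(z,u)+d(u,y)$.
\end{proof}

\subsection{Almost geodesic chains}

By \cite[Theorem~5.4]{GLPRZ}, the molecule $m_{x,y}$ is strongly exposed if and only if there is $c>0$ such that
\begin{equation}\label{eq:Z}
e(z):=d(x,z)+d(z,y)-d(x,y)\ge c\min\{d(x,z),d(z,y)\}\qquad(z\in M).
\end{equation}
The next lemma is close to the existence results for strongly exposed and denting molecules in \cite{AMC,Veeorg}.

\begin{lemma}\label{lem:ekeland}
For all $p,q\in M$ and $\eps>0$ there is a chain from $p$ to $q$, of length less than $d(p,q)+\eps$, in which every step of length at least $\eps$ gives a strongly exposed molecule.
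\end{lemma}

\begin{proof}
Let $a=\eps/4$ and choose $\eta\in(0,1)$ with $\eta d(p,q)<\eps/2$. Put
\[
w(x,y)=d(x,y)+\eta\max\{d(x,y)-a,0\},
\]
and let $\tilde d(x,y)$ be the infimum of the sums of $w$ along chains from $x$ to $y$. Then $\tilde d$ is a metric and $d\le\tilde d\le w\le(1+\eta)d$. Let $0<\beta<\min\{a,\eta\}$, and take a chain from $p$ to $q$ whose $w$-sum is less than $\tilde d(p,q)+\beta^2$. Its length is less than $d(p,q)+\eps/2+\beta^2$.

Let $(u,v)$ be a step of this chain of length at least $\eps$. The function
\[
G(x,y)=\tilde d(u,x)+w(x,y)+\tilde d(y,v)-\tilde d(u,v)
\]
is continuous and nonnegative on $M\times M$, and $G(u,v)<\beta^2$. Ekeland's variational principle \cite{Ekeland} gives $(x,y)$ with $d(x,u)+d(y,v)\le\beta$, $G(x,y)<\beta^2$ and
\[
G(x',y')\ge G(x,y)-\beta\bigl(d(x,x')+d(y,y')\bigr)\qquad(x',y'\in M).
\]
Note that $d(x,y)>3a$. We check \eqref{eq:Z} for this pair. If $d(x,z)\le a$, then $d(z,y)>a$ and
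\[
-\beta d(x,z)\le G(z,y)-G(x,y)\le(1+\eta)e(z)-\eta d(x,z).
\]
Thus $2e(z)\ge(\eta-\beta)d(x,z)$. The case $d(z,y)\le a$ is symmetric. If both distances exceed $a$, then
\[
(1+\eta)e(z)-\eta a=w(x,z)+w(z,y)-w(x,y)\ge\tilde d(x,y)-w(x,y)\ge-G(x,y).
\]
So $2e(z)\ge\eta a-\beta^2>0$ for these $z$. Since $d(x,z)+d(z,y)=e(z)+d(x,y)$, \eqref{eq:Z} follows.

Replace each such step $(u,v)$ by $(u,x,y,v)$. Each replacement adds at most $2\beta$ to the length, and the number of replacements is bounded independently of $\beta$. For small $\beta$ the new chain is as required.
\end{proof}

\subsection{From spear pairs to bipartite blocks}

\begin{proposition}\label{prop:block}
Suppose that, for every $\eps>0$, any $p,q\in M$ are joined by a chain of length less than $d(p,q)+\eps$ whose steps of length at least $\eps$ are spear pairs. Then every spear pair is an edge of a bipartite block.
\end{proposition}

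\begin{proof}
Fix a spear pair and rescale so that its length is $1$. Consider the graph on $M$ whose edges are the spear pairs of length $1$, and let $N$ be the connected component containing the given pair. By Lemma~\ref{lem:sides}(a), the distance to a fixed point changes by $\pm1$ along each edge, so $N$ is bipartite.

Call a chain \emph{good} if each of its steps is a spear pair or is shorter than $\frac12$. Any two points are joined by good chains of length arbitrarily close to their distance.

\emph{Step 1. Let $\{u,v\}$ be an edge of $N$, and let $y$ be on the side of $v$. If a good chain from $u$ to $y$ has length less than $d(u,y)+\frac12$, then its first step of length at least $\frac12$ is an edge of $N$ starting at $u$.}

Let $(z,z')$ be the first step with $d(u,z')\ge1$. By Lemma~\ref{lem:sides}(b), every point $x$ of the chain before $z'$ satisfies
\begin{equation}\label{eq:gate}
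d(x,y)=d(x,u)+d(u,y).
\end{equation}
The bound on the length then forces $d(x,u)<\frac14$. So the earlier steps are shorter than $\frac12$, and $\{z,z'\}$ is a spear pair of length $l>\frac34$. The point $y$ is on the side of $z'$, since otherwise the chain would have length at least $d(u,y)+2l$.

Lemma~\ref{lem:sides}(b) for the pair $\{z,z'\}$ gives $d(u,y)=d(u,z)+d(z,y)$. Comparing with \eqref{eq:gate} for $x=z$, we see that $z=u$, and hence $l\ge1$. If $l>1$, the same lemma gives $d(v,y)=1+d(u,y)$, which is false. Thus $l=1$.

\emph{Step 2.} For a chain $Z$, let $\partial Z$ be the sum of $\one_{\{x_i\}}-\one_{\{x_{i-1}\}}$ over those steps that are edges of $N$. We claim that $\partial Z=0$ for every closed good chain. We argue by induction on $\lfloor4\ell(Z)\rfloor$. The claim is trivial if $\ell(Z)<1$.

Suppose first that there are two positions on $Z$, occupied by $x$ and $y$, such that both arcs between them have length at least $d(x,y)+\frac12$. Join $x$ and $y$ by a good chain of length less than $d(x,y)+\frac14$. This splits $Z$ into two closed good chains $Z_1$ and $Z_2$, each of length at most $\ell(Z)-\frac14$. Then $\partial Z=\partial Z_1+\partial Z_2=0$.

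Suppose now that there are no such positions. Let $(v,u)$ be a step of $Z$ that is an edge of $N$. Follow $Z$ onwards from $u$, and let $(x,y)$ be the first step that ends on the side of $v$. By Lemma~\ref{lem:sides}(a), it is a spear pair. The differences $d(u,y)-d(u,x)$ and $d(v,y)-d(v,x)$ therefore both equal $\pm d(x,y)$. The first exceeds the second by $2$, so $d(u,y)=d(u,x)+d(x,y)$.

The arc from $x$ to $u$ through $y$ and $v$ has length at least $d(x,v)+1=d(x,u)+2$. Hence the other arc, from $u$ to $x$, has length less than $d(u,x)+\frac12$. Continued to $y$, it has length less than $d(u,y)+\frac12$. By Step~1, the next step of $Z$ after $(v,u)$ with length at least $\frac12$ is an edge of $N$ starting at $u$. It follows that the edges of $N$ in $Z$, if any, form a closed walk. So $\partial Z=0$.

\emph{Step 3.} Every $x\in M$ is joined to some point of $N$ by a good chain that uses no edge of $N$: take a good chain from $x$ to $N$ and stop on first reaching $N$. This point is unique. Otherwise two distinct points of $N$ would be joined by a good chain using no edge of $N$, and closing it up by a path in $N$ would contradict Step~2. Call this point $r(x)$. Then $r$ fixes $N$, and along a good chain it changes only at edges of $N$.

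Let $r(x)\ne r(y)$. In any good chain from $x$ to $y$, the edges of $N$ form a walk from $r(x)$ to $r(y)$. Writing $d_N$ for the graph distance and taking the infimum over good chains, we get
\[
d(x,y)\ge d(x,r(x))+d_N(r(x),r(y))+d(r(y),y).
\]
Since $d_N\ge d$ on $N$, equality holds, and $d_N=d$ on $N$. Thus $N$ is a bipartite block.
\end{proof}

\subsection{The characterization}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The implication (a)$\Rightarrow$(b) follows from \eqref{eq:lumer}. For (b)$\Rightarrow$(c), combine Lemma~\ref{lem:ekeland}, Lemma~\ref{lem:spear}(b) and Proposition~\ref{prop:block}.

Assume (c), and suppose that an operator $T$ on $\F(M)$ has $\|T\|=1$ and $\nu(T)<\alpha<1$. Let $S=T^*$ and take $K$ from Lemma~\ref{lem:chain}. If $\{u,v\}$ is an edge of a bipartite block, then \eqref{eq:H} gives
\[
|Sg(v)-Sg(u)|\le\alpha d(u,v)
\]
for $g\in\pm F_{u,v}$. By Lemma~\ref{lem:spear}(a), the same holds for all $g\in\B$.

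Let $\eta>0$. Choose $f\in\B$ and $p\ne q$ with $Sf(q)-Sf(p)>(1-\eta)d(p,q)$, and rescale so that $d(p,q)=1$. For $0<\delta<1$, take a chain as in (c) with $\eps=\delta^2$. As long as two consecutive steps have total length at most $\delta$, delete their common point. The resulting chain $\gamma$ has at most $5/\delta$ steps and length less than $1+\delta^2$. Its steps longer than $\delta$ are edges of bipartite blocks. If $b$ is their total length, then
\[
1-\eta<\alpha b+\ell(\gamma)-b,\qquad\text{so}\qquad b<\frac{\eta+\delta^2}{1-\alpha}.
\]
Lemma~\ref{lem:zigzag} provides $g_\delta\in\B$ with $\|g_\delta-f\|_\infty\le2\delta$ and $\ell(\gamma)-V_\gamma(g_\delta)\le b+5\delta$. By \eqref{eq:H},
\[
Sg_\delta(q)-Sg_\delta(p)\le\alpha(1+\delta^2)+K(b+5\delta).
\]
As $\delta\to0$, we have $g_\delta\to f$ in the weak$^*$ topology, and $S$ is weak$^*$ continuous. Hence $1-\eta\le\alpha+K\eta/(1-\alpha)$. This fails for small $\eta$.
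\end{proof}

\begin{corollary}\label{cor:B}
\begin{enumerate}
\item A complete connected metric space $M$ satisfies $n(\F(M))=1$ if and only if it is a length space.
\item Let $M$ be finite, and let $\Gamma$ be the graph whose edges are the pairs with no other point metrically between them. Then $n(\F(M))=1$ if and only if each cycle of $\Gamma$ consists of an even number of edges of equal length.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) The fibres of the map $r$ associated with a bipartite block are open and closed, so $M$ has no such block. Condition (c) then says that any two points have approximate midpoints. For complete spaces this characterizes length spaces \cite[Section~2.4]{BBI}.

(b) The metric of $M$ is the weighted path metric of $\Gamma$, and (c) says that each edge of $\Gamma$ is an edge of a bipartite block $N$. An edge of $\Gamma$ joining different fibres of $r$ is an edge of $N$. So a cycle through an edge of $N$ stays in $N$, and the condition is necessary. Conversely, under this condition each bridge and each maximal $2$-connected subgraph of $\Gamma$ is a bipartite block.
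\end{proof}

\section{The index of the dual space}

The proof of Theorem~\ref{thm:B} used weak$^*$ continuity in its last step. We show that this can be avoided when there are many disjoint geodesics, but not in general.

\subsection{Convex sets}

\begin{proposition}\label{prop:convex}
Suppose that for all $p\ne q$ in $M$ there are pairwise disjoint geodesic segments with endpoints $p_j\to p$ and $q_j\to q$. Then $n(\Lipz(M))=1$.
\end{proposition}

\begin{proof}
Let $S$, $\alpha$, $K$ and $\mu=S^*(\delta_q-\delta_p)$ be as in Lemma~\ref{lem:chain}. Fix $f$ with $\|f\|_L<1$, an integer $R\ge1$ and $\eps>0$. Choose $R$ of the segments with $d(p_j,p)+d(q_j,q)<\eps$, and subdivide each into steps of length at most $\delta$. Lemma~\ref{lem:zigzag} gives $g_j\in\B$ whose variation along the $j$th subdivision equals its length.

The segments are at positive distance from each other. So, for small $\delta$, the $2$-Lipschitz functions $g_j-f$ have disjoint supports, and every signed sum of them is $4$-Lipschitz. Hence $|\mu(g_j-f)|\le4\|\mu\|/R$ for some $j$. Add $p$ and $q$ to the ends of the $j$th subdivision and apply \eqref{eq:H} to $g_j$. We obtain
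\[
|\mu(f)|\le\alpha\bigl(d(p,q)+2\eps\bigr)+K\eps+4\|\mu\|/R.
\]
It follows that $\|\mu\|\le\alpha d(p,q)$, and so $\|S\|\le\nu(S)$.
\end{proof}

This proves part (c) of Theorem~\ref{thm:C}. Indeed, if a convex set contains a point $w$ outside the line through $p$ and $q$, we can use the segments $(1-\frac1j)[p,q]+\frac1jw$. If the set is an interval, then $\Lipz(M)$ is an $L_\infty$-space, which has index one \cite{DMPW}.

\subsection{A compact geodesic space}

Fix $1\le\lambda\le2$. For each dyadic interval $I=[a,b]\subseteq[0,1]$, attach to $[0,1]$ an arc $A_I$ of length $\lambda|I|$ with endpoints $a$ and $b$. Let $z_I$ be its midpoint. Let $M_\lambda$ be the resulting space, with base point $0$, where the distance is the infimum of the lengths of paths made of finitely many pieces of $[0,1]$ and of the arcs. Only finitely many arcs exceed any given length, so $M_\lambda$ is a compact length space, and hence geodesic.

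Parametrize each arc by length. Then $\|f\|_L$ is the essential supremum of $|f'|$ over $[0,1]$ and all the arcs. Let $\pi\colon M_\lambda\to[0,1]$ be the retraction that maps $A_I$ onto $I$ with derivative $1/\lambda$.

\begin{theorem}\label{thm:example}
We have $n(\F(M_\lambda))=1$ and $n(\Lipz(M_\lambda))=1/\lambda$.
\end{theorem}

\begin{proof}
The first equality follows from Theorem~\ref{thm:B}.

\emph{Upper bound.} Define step functions $D_jf$ and $E_jf$ on $[0,1]$ as follows. On the dyadic interval $I=[a,b]$ of length $2^{-j}$, put
\[
D_jf=\frac{2f(z_I)-f(a)-f(b)}{|I|},\qquad E_jf=\frac{f(b)-f(a)}{|I|}.
\]
There we have
\[
|D_jf|+|E_jf|=\frac2{|I|}\max\{|f(z_I)-f(a)|,|f(z_I)-f(b)|\}\le\lambda\|f\|_L.
\]
Let $Df$ be the weak$^*$ limit of $(D_jf)$ in $L_\infty[0,1]$ along a fixed free ultrafilter. Since $E_jf\to f'$ almost everywhere, $|Df|+|f'|\le\lambda\|f\|_L$ almost everywhere on $[0,1]$. Define a linear operator on $\Lipz(M_\lambda)$ by
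\[
Sf(x)=\int_0^{\pi(x)}Df .
\]
If $\|f\|_L\le1$, then $|(f\pm Sf)'|$ is at most $\lambda\le2$ on $[0,1]$, and at most $1+\lambda/\lambda=2$ on each arc. Thus $\|\id\pm S\|\le2$, and $\nu(S)\le1$ by \eqref{eq:lumer}. For $f=d(\cdot,[0,1])$ we have $Df=\lambda$, so $\|S\|\ge\lambda$.

\emph{Lower bound.} Let $S$ be any operator and let $\alpha>\nu(S)$. By \eqref{eq:lumer}, there is $K$ such that $K|g'|+|(Sg)'|\le K+\alpha$ almost everywhere for each $g\in\B$. In particular, $|(Sg)'|\le\alpha$ almost everywhere on $\{|g'|=1\}$.

Let $\|f\|_L\le1-\eta$ with $0<\eta<1$, let $\eps>0$, and fix an arc $A$. Up to a null set, $A$ is a finite union of measurable sets $E$ with $0<|E|\le\eta|A|/3$ on which $f'$ oscillates by at most $\eps$. Fix such a set, and let $c$ be the mean of $f'$ on $E$. For $\theta\in[-1,1]$, let $g_\theta$ agree with $f$ outside the interior of $A$ and satisfy
\[
g_\theta'=\theta\ \text{ on }E,\qquad g_\theta'=f'+\frac{(c-\theta)|E|}{|A|-|E|}\ \text{ on }A\setminus E.
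\]
This is consistent because $\int_Ag_\theta'=\int_Af'$. Then $g_\theta\in\B$, the function $g_c$ is a convex combination of $g_1$ and $g_{-1}$, and $\|g_c-f\|_L\le\eps$. Hence $|(Sf)'|\le\alpha+\eps\|S\|$ almost everywhere on $E$.

Letting $\eps\to0$, we find that $Sf$ is $\alpha$-Lipschitz along every arc. So $|Sf(b)-Sf(a)|\le\lambda\alpha(b-a)$ for every dyadic interval $[a,b]$, and $Sf$ is $\lambda\alpha$-Lipschitz on $[0,1]$. Therefore $\|S\|\le\lambda\nu(S)$.
\end{proof}

\subsection{Uniqueness of the predual and the range of the indices}

Preduals of general Lipschitz spaces are discussed in \cite[Chapter~3]{Weaver}. For $M_\lambda$ we give a direct argument, modelled on the classical one for $L_\infty$.

\begin{proposition}\label{prop:predual}
$\F(M_\lambda)$ is the only isometric predual of $\Lipz(M_\lambda)$.
\end{proposition}

\begin{proof}
Let $Y=\Lipz(M_\lambda)$ and let $Z\subseteq Y^*$ be an isometric predual. For each arc, define $R_I\colon Y\to L_\infty(A_I)$ by $R_If=f'$. Its range contains all functions of mean zero and the constant $R_I\pi$, so $R_I$ is onto.

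We first show that the cone $Q_I=\{f:R_If\ge0\}$ is $\sigma(Y,Z)$-closed. Split $A_I$ into three subarcs of equal length. For each such subarc $E$, let $g_E$ vanish outside $A_I$ and have derivative $2$ on $E$ and $-1$ on $A_I\setminus E$. A function $f\in B_Y$ satisfies $f'\ge0$ on $E$ if and only if $\|f-g_E\|_L\le2$. Thus $Q_I\cap B_Y$ is an intersection of four closed balls, and the Krein--\v Smulian theorem applies.

Consequently $\ker R_I=Q_I\cap-Q_I$ is the annihilator of a subspace $Z_I\subseteq Z$. Each $\varphi\in Z_I$ has the form $\psi\circ R_I$ with $\psi\in L_\infty(A_I)^*$. Let $E_k$ be measurable sets decreasing to the empty set, and choose a bounded sequence $(f_k)$ with $R_If_k=\one_{E_k}$. Any $\sigma(Y,Z)$-cluster point $f$ satisfies $0\le R_If\le\one_{E_k}$ for all $k$, so $\varphi(f)=0$. Hence $\psi(\one_{E_k})\to0$. This shows that $\psi\in L_1(A_I)$, and so $\varphi\in\F(M_\lambda)$.

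A function in $Y$ that is constant on every arc is zero. So the spaces $Z_I$ together separate the points of $Y$. By the Hahn--Banach theorem, their span is norm dense in both $Z$ and $\F(M_\lambda)$. Thus $Z=\F(M_\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Part (c) was proved above. Part (b) follows from Theorem~\ref{thm:example} and Proposition~\ref{prop:predual} with $\lambda=1/s$.

For (a), take a three-point space $M'$ with $n(\F(M'))=t$ \cite{CGM}. By reflexivity, $n(\Lipz(M'))=t$ as well. Let $M$ be obtained by gluing $M_{1/s}$ and $M'$ at their base points, with distances between the two parts measured through that point. Then
\[
\F(M)=\F(M_{1/s})\oplus_1\F(M'),\qquad\Lipz(M)=\Lipz(M_{1/s})\oplus_\infty\Lipz(M').
\]
The index of an $\ell_1$- or $\ell_\infty$-sum is the minimum of the indices of the summands \cite[Proposition~1]{MP}. Hence $n(\F(M))=t$ and $n(\Lipz(M))=s$.
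\end{proof}

\section*{Declaration of AI use}

The proofs and the text of this paper were produced by an AI system.

\end{document}
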